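\documentclass[11pt]{article}

\usepackage{paralist, amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\la}{\lambda}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{A short proof of the Morales--Vassilieva formula for the connection coefficients of the double coset algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Morales and Vassilieva (2011) expanded in monomial symmetric functions the generating series of the connection coefficients of the double cosets of the hyperoctahedral group, for the index $\nu=(n)$. Their derivation uses a bijection with permuted forests, followed by Lagrange inversion. We give a short elementary proof. We first count the relevant objects without their tree condition, which gives a product. We then show, by deleting leaves, that the tree condition has the same probability as for a random map on at most five points. This probability accounts for the complicated factor of the formula and for all its special cases.
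\end{abstract}

\section{Introduction}

For a partition $\la\vdash n$, let $\ell(\la)$ be its number of parts, $n_i(\la)$ the multiplicity of the part $i$, and $\Aut(\la)=\prod_i n_i(\la)!$. The monomial and power sum symmetric functions are $m_\la$ and $p_\la$. We write $\binom{a}{b,c,d}=a!/(b!\,c!\,d!\,(a-b-c-d)!)$, with value $0$ if one of the four arguments in the denominator is negative.

A {\bf pairing} is a fixed point free involution of the set $\{1,\widehat{1},\ldots,n,\widehat{n}\}$. The pairs of two pairings $f,f'$ together form disjoint cycles, of lengths $2\nu_1,2\nu_2,\ldots$ for some $\nu\vdash n$. We then write $\Lambda(f,f')=\nu$; equivalently, $f\circ f'$ has cycle type $(\nu_1,\nu_1,\nu_2,\nu_2,\ldots)$. The {\bf hyperoctahedral group} $B_n$, of order $2^nn!$, is the centralizer of $f_\star=(1\,\widehat1)\cdots(n\,\widehat n)$ in $S_{2n}$. With $f_\omega=\omega^{-1}f_\star\omega$, its double cosets are the sets $K_\nu=\{\omega : \Lambda(f_\star,f_\omega)=\nu\}$ \cite[Ch.~VII.2]{M}. Let $b^n_{\la,\mu}$ count the factorizations $\omega=\omega_1\omega_2$ of a fixed $\omega\in K_{(n)}$ with $\omega_1\in K_\la$ and $\omega_2\in K_\mu$. This number does not depend on $\omega$, and we study the series
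\[
\Psi=\frac{1}{2^nn!}\sum_{\la,\mu\vdash n}b^n_{\la,\mu}\,p_\la(\mathbf x)p_\mu(\mathbf y).
\]

The formula for $\Psi$ is a sum over tuples $\bA=(P,P',Q,Q')$ of arrays of nonnegative integers, indexed by $i\geq1$ and $j,k\geq0$. Let $p,p',q,q'$ be the sums of the entries of the four arrays, let $\bA!$ be the product of the factorials of all the entries, and put $J_R=\sum_{i,j,k} jR_{ijk}$ for an array $R$. The set $M(\la,\mu)$ consists of the tuples with $p\geq1$ such that, for some integer $r$,
\begin{equation}\label{eq:M1}
\begin{aligned}
n_i(\la)&=\textstyle\sum_{j,k}(P+P')_{ijk}, &\quad r&=\textstyle\sum_{i,j,k}(j+k)(P+P')_{ijk}, &\quad q'&=J_P+J_{P'},\\
n_i(\mu)&=\textstyle\sum_{j,k}(Q+Q')_{ijk}, & r&=\textstyle\sum_{i,j,k}(j+k)(Q+Q')_{ijk}, & p'&=J_Q+J_{Q'},
\end{aligned}
\end{equation}
and such that, with $e=n-2r$,
\begin{equation}\label{eq:M2}
\begin{gathered}
p+q\leq e+1,\qquad i\geq 2j+2k\ \text{ at each nonzero entry},\\
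j+k\geq1\ \text{ at each nonzero entry of $P'$ or $Q'$}.
\end{gathered}
\end{equation}
We use the abbreviations
\begin{gather*}
F_R=\sum_{i,j,k}(i-1-2j-2k)R_{ijk}\ \ (R=P,Q),\qquad F_R=\sum_{i,j,k}(i-2j-2k)R_{ijk}\ \ (R=P',Q'),\\
(\alpha,\alpha')=\frac{(F_Q,F_{Q'})}{e-q},\qquad (\beta,\beta')=\frac{(J_Q,J_{Q'})}{p'},\\
U=\alpha J_P+\beta J_{P'},\qquad V=\alpha'(1+F_P)+\beta'F_{P'},\\
\Gamma=\frac{p'!\,q'!\,(r-p')!\,(r-q')!}{2^{2r-p'-q'}},\qquad
\Pi=\prod_{i,j,k}\binom{i-1}{j,k,j+k}^{(P+Q)_{ijk}}\binom{i-1}{j,k,j+k-1}^{(P'+Q')_{ijk}},
\end{gather*}
where $(\alpha,\alpha')=(1,0)$ if $e=q$, and $(\beta,\beta')=(0,0)$ if $p'=0$. Note that $F_P+F_{P'}=e-p$ and $F_Q+F_{Q'}=e-q$, so that $\alpha+\alpha'=1$. Throughout, $\tau=(t,u,v)$ is an index with $P_\tau\neq0$, and $s=t-2u-2v$.

\begin{theorem}[Morales and Vassilieva {\cite[Thm.~1]{MV}}]\label{thm:main}
For every $n\geq1$,
\begin{equation}\label{eq:main}
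\Psi=\sum_{\la,\mu\vdash n}\Aut(\la)\Aut(\mu)\,m_\la(\mathbf x)m_\mu(\mathbf y)\sum_{\bA\in M(\la,\mu)}\frac{\cN(\bA)}{\bA!}\,\frac{(e-q)!\,(e-p)!}{(e+1-p-q)!}\;\Gamma\,\Pi,
\end{equation}
where
\[
\cN(\bA)=\sum_\tau tP_\tau\quad\text{if }q'=0,\qquad\qquad
\cN(\bA)=\frac1{q'}\sum_\tau\frac{tP_\tau}{s}\,(sU+uV)\quad\text{if }q'\neq0 .
\]
\end{theorem}

\begin{remark}[special cases]
Call $\bA$ {\bf special} if $q'\neq0$ and either $e=q$ or $s=0$ for some $\tau$. As in \cite{MV}, the summand of a special tuple is given by separate rules. We state and prove them in Section~\ref{app}, including one case that \cite{MV} leaves undefined.
\end{remark}

\begin{remark}
The conditions \eqref{eq:M2} are implicit in \cite{MV}. They only discard terms that contain a zero multinomial coefficient or the reciprocal of the factorial of a negative integer. We have also corrected the misprint $t-2b-2v$ for $s$ in the arXiv version.
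\end{remark}

\subsection{Background on the formula and its proofs}

The numbers $b^n_{\la,\mu}$ are {\bf connection coefficients} of the algebra spanned by the double coset sums. Hanlon, Stanley and Stembridge \cite{HSS} showed that $\Psi$ is the expected trace of $(XGYG^T)^n$, where $G$ has independent standard normal real entries and $X,Y$ are symmetric matrices with eigenvalues $\mathbf x,\mathbf y$. Goulden and Jackson \cite{GJ} related the coefficients to hypermaps on locally orientable surfaces.

The proof of Theorem~\ref{thm:main} in \cite{MV} maps partitioned hypermaps bijectively to permuted forests. The number of these forests is stated there as a consequence of Lagrange inversion, and the computation is omitted. Vassilieva \cite{V2} follows the same route for a variant with two-index arrays and counts the forests in an annex. In \cite{V1} she obtains a different expansion, with signs, from zonal polynomials.

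We read colored hypermaps as closed walks and encode the walks by their last exits, as in the BEST theorem \cite{AB}. This method is due to Lass \cite{L}. It was extended to general surfaces by Bernardi \cite{B} and to constellations by Bernardi and Morales \cite{BM1}. Our enumeration rests on Lemma~\ref{lem:classes}, a probabilistic form of a formula for multitype trees \cite[Thm.~2 and Sect.~3]{BM2}, and the idea of computing the probability of being a tree appears in \cite{BM3}. What we add is the observation that the last exits are exchangeable within four classes of vertices, which reduces $\cN(\bA)$ to a sum over three events. Everything needed is proved below.

\section{Combinatorial formulation}

\subsection{Unicellular hypermaps as paired walks}

Take white vertices $1,2,\ldots$ and a disjoint set of black vertices $1,2,\ldots$

\begin{definition}[Paired walks]
A {\bf paired walk} is a closed walk $a_1,c_1,a_2,c_2,\ldots,a_n,c_n,a_{n+1}=a_1$, with the $a_h$ white and the $c_h$ black, together with a pairing of its $2n$ steps. Two paired steps must join the same two vertices, in either direction. The step $a_h\to c_h$ is named $h$ and the step $c_h\to a_{h+1}$ is named $\widehat h$. The {\bf weight} of the walk is $\prod_h x_{a_h}y_{c_h}$.
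\end{definition}

\begin{lemma}\label{lem:walks}
The series $\Psi$ is the sum of the weights of all paired walks.
\end{lemma}

\begin{proof}
Choose\footnote{The sample representative printed in \cite{MV} lies in $K_{(n)}$ only for odd $n$, so we use another one.} $\omega=(\widehat1\,\widehat2\cdots\widehat n)$, so that $f_\omega=(\widehat1\,2)(\widehat2\,3)\cdots(\widehat n\,1)$ and $\omega\in K_{(n)}$. A factorization $\omega=\omega_1\omega_2$ is determined by $\omega_2$. Put $f=f_{\omega_2}$. Conjugation by $\omega_2$ gives $\Lambda(f_\star,f_{\omega_1})=\Lambda(f,f_\omega)$, and each pairing $f$ comes from $2^nn!$ permutations $\omega_2$. Hence, as in \cite{HSS,GJ},
\[
\Psi=\sum_f p_{\Lambda(f,f_\omega)}(\mathbf x)\,p_{\Lambda(f,f_\star)}(\mathbf y).
\]
To expand the first power sum, label each cycle of $f\cup f_\omega$ with a white vertex. This amounts to giving a label $a_{h+1}$ to each pair $\{\widehat h,h+1\}$ (indices modulo $n$) so that elements paired by $f$ have equal labels, with weight $\prod_h x_{a_h}$. In the same way, the second power sum gives a black label $c_h$ to each pair $\{h,\widehat h\}$. Now $h$ has the labels $(a_h,c_h)$ and $\widehat h$ has the labels $(a_{h+1},c_h)$. The constraints on $f$ are those of a paired walk.
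\end{proof}

From now on we fix $\la,\mu\vdash n$ and keep only the first $\ell(\la)$ white and the first $\ell(\mu)$ black vertices. The {\bf size} $i_z$ of a vertex $z$ is the corresponding part of $\la$ or $\mu$. By Lemma~\ref{lem:walks}, the coefficient of $m_\la(\mathbf x)m_\mu(\mathbf y)$ in $\Psi$ is the cardinality of the set $\mathcal W$ of paired walks that leave each vertex $z$ exactly $i_z$ times.

\subsection{Diagrams and reformulation of the main theorem}

Let $Z$ be a finite set and $\rho\in Z$. A map $Z\setminus\{\rho\}\to Z$ is called a {\bf tree} if it has no cycle, that is, if iterating it leads every element to $\rho$.

\begin{definition}[Diagrams]
Give each vertex $z$ an ordered list of $i_z$ {\bf slots}. A {\bf diagram} consists of:
\begin{compactitem}
\item a white vertex $\rho$, the {\bf root};
\item a partition of the slots into pairs, each of which is an {\bf edge} (a white slot and a black slot) or a {\bf loop} (two slots of one vertex);
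\item for each loop a {\bf target}, which is a vertex of the opposite color, such that every vertex is the target of as many loops as it carries.
\end{compactitem}
A slot in a loop {\bf points to} the target of the loop, and a slot in an edge points to the vertex at the other end. The last slot of a vertex $z\neq\rho$ is its {\bf exit}, and $\phi(z)$ is the vertex to which the exit points. The diagram is a {\bf tree diagram} if $\phi$ is a tree.
\end{definition}

\begin{definition}[Degree]
An {\bf arrow} is a loop that contains an exit, and a vertex is {\bf primed} if it carries an arrow. A vertex has {\bf type} $(i,j,k)$ if it has size $i$ and is the target of $j$ arrows and $k$ other loops. Let $P_{ijk}$ and $P'_{ijk}$ count the unprimed and the primed white vertices of type $(i,j,k)$; the root is unprimed. Define $Q_{ijk}$ and $Q'_{ijk}$ likewise for black vertices. The tuple $\bA=(P,P',Q,Q')$ is the {\bf degree} of the diagram.
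\end{definition}

The degree of a tree diagram lies in $M(\la,\mu)$. Indeed, a vertex of type $(i,j,k)$ carries $j+k$ loops, each color carries the same number $r$ of loops, and there are $e=n-2r$ edges. The $p'$ white arrows have black targets and the $q'$ black arrows have white targets. Finally, an edge joining two exits would give a $2$-cycle of $\phi$. So the $(p-1)+q$ exits of unprimed vertices lie in distinct edges, and $p+q\leq e+1$.

\begin{example}\label{ex:small}
Let $\la=(2,1)$ and $\mu=(3)$, with white vertices $a,a'$ of sizes $2,1$ and one black vertex $c$. Take the root $a$ and let its two slots form a loop with target $c$. Join the slot of $a'$ to the first slot of $c$, and let the other two slots of $c$ form a loop with target $a$. The latter loop is an arrow. We have $\phi(a')=c$ and $\phi(c)=a$, so this is a tree diagram. Its degree is given by $P=E_{2,1,0}+E_{1,0,0}$, $Q'=E_{3,0,1}$ and $P'=Q=0$, where $E_{i,j,k}$ has a single entry $1$ at $(i,j,k)$.
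\end{example}

We prove a refinement of Theorem~\ref{thm:main} that holds for all tuples, special or not. Put $g=e+1-p$, so that $g\geq q$. Let $\Pi_\tau$ be the product $\Pi$ with one factor $\binom{t-1}{u,v,u+v}$ replaced by $\binom{t}{u,v,u+v}$.

\begin{theorem}\label{thm:ref}
\begin{compactenum}[(i)]
\item The set $\mathcal W$ is in bijection with the set of tree diagrams.
\item For $\bA\in M(\la,\mu)$, the number of tree diagrams of degree $\bA$ is
\begin{equation}\label{eq:ref}
\frac{\Aut(\la)\Aut(\mu)}{\bA!}\;\frac{(e-q)!\,g!}{(g-q)!}\;\Gamma\sum_\tau P_\tau\,\Pi_\tau\,\theta_\tau,
\qquad\text{where}\quad
\theta_\tau=\begin{cases}
s/g&\text{if }q'=0,\\
u/q'&\text{if }q=0,\\
(sU+uV)/(gq')&\text{otherwise.}
\end{cases}
\end{equation}
\end{compactenum}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:ref}]
The coefficient of $m_\la(\mathbf x) m_\mu(\mathbf y)$ is the sum of \eqref{eq:ref} over $\bA$. Special tuples are treated in Section~\ref{app}. For the others it suffices to check that $g\geq1$ and $g\sum_\tau P_\tau\Pi_\tau\theta_\tau=\cN(\bA)\Pi$. We use the identity $s\Pi_\tau=t\Pi$.

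If $q'=0$, then $g\geq q\geq1$ and $g\Pi_\tau\theta_\tau=t\Pi$, as required. If $q'\neq0$ and $e>q$, then
\begin{equation}\label{eq:gtheta}
g\theta_\tau=(sU+uV)/q'.
\end{equation}
This includes the case $q=0$, where $U=0$ and $V=1+F_P+F_{P'}=g$. If moreover $s>0$ for all $\tau$, then $g=1+F_P+F_{P'}\geq1$ and $\Pi_\tau=t\Pi/s$, which gives the second expression for $\cN(\bA)$.
\end{proof}

\begin{example}
The term $r=0$ of \eqref{eq:main} counts the walks whose paired steps always have opposite directions. Here $\cN(\bA)=n$, $\bA!=\Aut(\la)\Aut(\mu)$ and $\Gamma=\Pi=1$. We recover the coefficient $n\,(n-\ell(\la))!\,(n-\ell(\mu))!/(n+1-\ell(\la)-\ell(\mu))!$ of the orientable case \cite{MV0}.
\end{example}

\section{Bijection between paired walks and tree diagrams}\label{sec:bij}

We prove Theorem~\ref{thm:ref}(i) by the classical last-exit argument \cite{AB}. Given a walk in $\mathcal W$, take $\rho=a_1$ and place the steps leaving each vertex in its slots, in chronological order. Two paired steps with opposite directions form an edge. Two paired steps with the same direction form a loop, whose target is the vertex they enter. The walk enters each vertex as often as it leaves it, and an edge contributes equally to both counts. So the condition on targets holds, and we have a diagram.

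Conversely, define the {\bf run} of a diagram as follows. Start at $\rho$, always use the first unused slot of the current vertex to move to the vertex it points to, and stop when the current vertex has no unused slot. Exactly $i_z$ slots point to each vertex $z$, so the run can stop only at $\rho$. The run of the diagram of a paired walk retraces that walk. If the run of a diagram uses every slot, then pairing the steps as the slots are paired gives a walk in $\mathcal W$ with that diagram. It remains to prove the following.

\begin{lemma}\label{lem:best}
The run uses every slot if and only if $\phi$ is a tree.
\end{lemma}

\begin{proof}
Suppose that every slot is used. The last departure from $z\neq\rho$ leads to $\phi(z)$, which is left afterwards unless it is $\rho$. So the times of last departure increase along $\phi$, and $\phi$ has no cycle.

Suppose now that $\phi$ is a tree. If $z\neq\rho$ has an unused slot, then its exit is unused, so $\phi(z)$ is entered fewer than $i_{\phi(z)}$ times. As the run is closed, $\phi(z)$ also has an unused slot. By iteration, any unused slot yields one at $\rho$, which contradicts the stopping rule.
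\end{proof}

\begin{example}
The run of the diagram in Example~\ref{ex:small} is $a,c,a',c,a,c,a$, with the pairing $(1\,3)(\widehat1\,2)(\widehat2\,\widehat3)$.
\end{example}

\section{Proof of the enumeration formula}\label{sec:count}

We now prove Theorem~\ref{thm:ref}(ii). A {\bf profile} specifies the root, the primed vertices and the type of each vertex. The number of profiles of degree $\bA$ with a root of type $\tau$ is $P_\tau\Aut(\la)\Aut(\mu)/\bA!$. Fix one of them, and call a diagram {\bf proper} if no edge joins two exits. Tree diagrams are proper. It is therefore enough to show that the number of proper diagrams with this profile is
\begin{equation}\label{eq:proper}
\frac{(e-q)!\,g!}{(g-q)!}\;\Gamma\,\Pi_\tau,
\end{equation}
and that, when this number is nonzero, a proportion $\theta_\tau$ of them are tree diagrams.

\subsection{The number of proper diagrams}

Split the vertices other than $\rho$ into four {\bf classes}: the unprimed white vertices $\cP$, the primed white vertices $\cP'$, and their black counterparts $\cQ$ and $\cQ'$. Their cardinalities are $p-1$, $p'$, $q$ and $q'$. Write $(i_z,j_z,k_z)$ for the type of $z$. A proper diagram is built in four stages.

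\begin{enumerate}
\item {\bf Loops.} At a vertex of type $(i,j,k)$, choose $l=j+k$ disjoint pairs of slots, covering the exit exactly when the vertex is primed. At the root, the number of choices is
\[
\frac{i!}{2^l\,l!\,(i-2l)!}=\frac{j!\,k!}{2^l}\binom{i}{j,k,l}.
\]
At any other unprimed vertex it is the same with $i-1$ in place of $i$. At a primed vertex it is
\[
\frac{(i-1)!}{2^{l-1}(l-1)!\,(i-2l)!}=\frac{j!\,k!}{2^{l-1}}\binom{i-1}{j,k,l-1}.
\]
The product over all vertices is $2^{p'+q'-2r}\,\Pi_\tau\prod_z j_z!\,k_z!$.

\item {\bf Targets.} Distribute the $p'$ arrows of $\cP'$ among the black vertices and the $q'$ arrows of $\cQ'$ among the white vertices, giving $j_z$ arrows to $z$. Distribute the other $r-p'$ white and $r-q'$ black loops in the same way, giving $k_z$ to $z$. There are $p'!\,q'!\,(r-p')!\,(r-q')!/\prod_z j_z!\,k_z!$ choices.

\item {\bf Edges at exits.} Call a slot {\bf free} if it is neither in a loop nor an exit. There are $e-q$ free black slots and $e-(p-1)=g$ free white slots. Join the $p-1$ exits of $\cP$ to distinct free black slots, and the $q$ exits of $\cQ$ to distinct free white slots. There are $\frac{(e-q)!}{(g-q)!}\cdot\frac{g!}{(g-q)!}$ choices.

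\item {\bf Other edges.} Match the remaining $g-q$ slots of each color, in $(g-q)!$ ways.
\end{enumerate}
The product of these four numbers is \eqref{eq:proper}.

\subsection{The proportion of trees}

The next lemma says that one vertex in each class is enough to compute the proportion. Its proof is the leaf deletion commonly used to count labelled trees by degrees \cite{Mo}.

\begin{lemma}\label{lem:classes}
Let a finite set $Z$ be partitioned into nonempty classes, one of which is $\{\rho\}$. Let $\phi:Z\setminus\{\rho\}\to Z$ be a random map such that $\phi\circ\sigma$ has the same distribution as $\phi$ for every permutation $\sigma$ of $Z\setminus\{\rho\}$ that preserves each class. Fix a representative $z_C$ of each class $C\neq\{\rho\}$, and let $\overline\phi(C)$ be the class of $\phi(z_C)$. Then
\[
\Pr(\phi\text{ is a tree})=\Pr(\overline\phi\text{ is a tree}).
\]
\end{lemma}

\begin{proof}
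We use induction on $|Z|$, the case $Z=\{\rho\}$ being trivial. Since $\phi$ and $\phi\circ\sigma$ have the same image, the hypothesis survives conditioning on the image. So assume that the image is a fixed set $I$. By the hypothesis, the distribution of $\overline\phi$ does not depend on the representatives.

If $\rho\notin I$, neither map is a tree. Otherwise, as $|I|<|Z|$, some $z\neq\rho$ lies outside $I$. Deleting $z$ gives a random map $\psi$ that satisfies the hypothesis on $Z\setminus\{z\}$. No cycle passes through $z$, so $\phi$ is a tree exactly when $\psi$ is. If $z$ is not alone in its class, choose a representative other than $z$; then $\overline\phi=\overline\psi$. If $\{z\}$ is a class, it lies outside the image of $\overline\phi$, so $\overline\phi$ is a tree exactly when its restriction $\overline\psi$ is. In both cases the induction hypothesis for $\psi$ gives the result.
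\end{proof}

Fix the loops chosen at stage 1 and make all later choices uniformly at random. The restrictions of $\phi$ to $\cP'$ and $\cQ'$ are given by the two distributions of arrows at stage 2. Its restrictions to $\cP$ and $\cQ$ are given by the two injections at stage 3. These four choices are independent, and each is invariant in distribution under permuting the vertices of its class. Thus Lemma~\ref{lem:classes} applies to $\{\rho\}$ and the nonempty classes, and the values of $\overline\phi$ are independent.

The exit of an unprimed vertex is joined to a uniformly random free slot of the opposite color. The arrow of a primed vertex has target $z$ with probability proportional to $j_z$, among the vertices of the opposite color. The sets $\{\rho\},\cP,\cP',\cQ,\cQ'$ have respectively $s,\ 1+F_P-s,\ F_{P'},\ F_Q,\ F_{Q'}$ free slots. They receive respectively $u,\ J_P-u,\ J_{P'},\ J_Q,\ J_{Q'}$ arrows. So $\overline\phi$ sends the class of a row to the class of a column with the following probabilities:
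\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 &\{\rho\}&\cP&\cP'\\ \hline
\cQ& s/g&(1+F_P-s)/g&F_{P'}/g\\
\cQ'& u/q'&(J_P-u)/q'&J_{P'}/q'
\end{array}
\qquad\qquad
\begin{array}{c|cc}
 &\cQ&\cQ'\\ \hline
\cP&\alpha&\alpha'\\
\cP'&\beta&\beta'
\end{array}
\]
An empty class is reached with probability $0$, so its row plays no role. The conventions for $e=q$ and for $p'=0$ only concern such rows.

If just one black class is nonempty, $\overline\phi$ is a tree exactly when this class goes to $\{\rho\}$. The probability is $s/g$ if $q'=0$ and $u/q'$ if $q=0$. If both are nonempty, $\overline\phi$ is a tree exactly when one of three disjoint events occurs:
\begin{compactitem}
\item both $\cQ$ and $\cQ'$ go to $\{\rho\}$;
\item $\cQ$ goes to $\{\rho\}$, and $\cQ'$ goes to a white class that goes to $\cQ$;
\item $\cQ'$ goes to $\{\rho\}$, and $\cQ$ goes to a white class that goes to $\cQ'$.
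\end{compactitem}
Since $\alpha+\alpha'=1$, the sum of their probabilities is
\[
\frac{su+s\bigl[\alpha(J_P-u)+\beta J_{P'}\bigr]+u\bigl[\alpha'(1+F_P-s)+\beta'F_{P'}\bigr]}{gq'}=\frac{sU+uV}{gq'} .
\]
In every case the probability is $\theta_\tau$, whatever the choice made at stage 1. This proves Theorem~\ref{thm:ref}. \qed

\begin{example}
The running example of \cite{MV} has $n=12$, $P=E_{4,1,0}+E_{3,0,1}+E_{2,0,0}$, $Q=E_{5,0,1}+E_{4,1,0}$ and $P'=Q'=E_{3,0,1}$. For a root of type $(4,1,0)$, the three events have probabilities $1/2$, $0$ and $1/16$. Hence $9/16$ of the proper diagrams with such a profile are tree diagrams.
\end{example}

\section{On the relation with permuted forests}

A walk in $\mathcal W$ is a partitioned hypermap in the sense of \cite{MV} whose blocks have been numbered. A tree diagram becomes one of their permuted forests when we forget the numbering and cut each edge without an exit into two thorns. So Section~\ref{sec:bij} is their bijection, seen as a case of the last-exit argument. Dividing \eqref{eq:ref} by $\Aut(\la)\Aut(\mu)$ also gives their refined count $LP(\bA)$ of partitioned hypermaps of each degree.

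The main difference is in the enumeration. Forests have the tree condition built into their recursive structure, which leads to implicit equations for their generating series. Proper diagrams are counted by a product, and Lemma~\ref{lem:classes} reduces the tree condition to the small table above. The proof needs no inversion formula and no determinant.

\section{Appendix: the summand for special tuples}\label{app}

Let $\bA$ be special. Its summand in the inner sum of \eqref{eq:main} is \eqref{eq:ref} divided by $\Aut(\la)\Aut(\mu)$. We write this out in each case. Rules (i) and (ii) are those of \cite{MV}.

\begin{enumerate}[(i)]
\item Suppose that $e>q$ and $e\geq p$, and let $\tau$ have $s=0$, so that $\binom{t-1}{u,v,u+v}=0$. If the entries of $P$ with $s=0$ add up to $2$ or more, every term of \eqref{eq:ref} vanishes and the summand is $0$. Otherwise $P_\tau=1$ and only $\tau$ contributes. By \eqref{eq:gtheta} we have $g\theta_\tau=uV/q'$. So the summand is that of \eqref{eq:main}, with
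\[
\cN(\bA)\binom{t-1}{u,v,u+v}\qquad\text{read as}\qquad\frac{u}{q'}\,\frac{t!}{u!\,v!\,(u+v)!}\;V .
\]

\item Suppose that $e=q$. Then $p=1$ by \eqref{eq:M2}, so $P=E_\tau$ and $g=e$. The summand is $e!\,\Gamma\,\Pi_\tau\theta_\tau/\bA!$, and
\[
\theta_\tau=\delta_{ep'\neq0}\,\frac{sJ_Q}{ep'}+\delta_{p'\neq0}\,\frac{uJ_{Q'}}{p'q'}+\delta_{p'=0},
\]
where $\delta$ is $1$ if its condition holds and $0$ otherwise. To see this, note that $J_P=u$, $J_{P'}=q'-u$, $1+F_P=s$ and $F_{P'}=e-s$. If $p'=0$, then $u=q'$ and $s=e$, so $\theta_\tau=1$. If $p'\neq0$ and $e=0$, then $q=0$ and $J_{Q'}=p'$, so both sides equal $u/q'$. If $ep'\neq0$, then $\beta+\beta'=1$ and
\[
sU+uV=su+s\beta(q'-u)+u\beta'(e-s)=s\beta q'+u\beta'e .
\]

\item Suppose that $q<e<p$. Then $q=0$ and $g=0$ by \eqref{eq:M2}, and $V=g=0$. Rule (i) would now contain the undefined product $(e-p)!\,V=(-1)!\cdot0$. Since $\theta_\tau=u/q'$, formula \eqref{eq:ref} shows that rule (i) holds with this product read as $1$.
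\end{enumerate}

Case (iii) is not listed in \cite{MV}, but it does contribute. For $\la=(2,1)$ and $\mu=(3)$ there are three closed walks with three allowed pairings each, so $|\mathcal W|=9$. The tuples that are not special contribute $6$ (for $r=0$) and $1$ (for $r=1$). The remaining $2$ come from the tuple of Example~\ref{ex:small}, which falls under (iii).

\end{document}
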